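\documentclass[envcountsame,runningheads,11pt]{llncs}
\usepackage{amsmath,amssymb}

\newtheorem{myexample}[theorem]{Example}
\newtheorem{myremark}[theorem]{Remark}
\newtheorem{myquestion}[theorem]{Question}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\IN}{\mathbb{N}}
\newcommand{\Cantor}{\mathcal{C}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\lin}{\operatorname{lin}}
\newcommand{\loinv}[1]{{#1}^{\underline{-1}}}

\title{A Short Proof of the Quantitative Main Theorem \\
for Representations of Compact Metric Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A Short Proof of the Quantitative Main Theorem}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Kawamura, Lim, Selivanova, and Ziegler (2018) gave a quantitative form of the
Kreitz--Weihrauch Main Theorem. For \emph{linearly admissible} representations
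of compact metric spaces, it converts moduli of continuity of a function into
moduli of a realizer, and back, by means of the entropies of the spaces.
Their proof starts by building representations whose names are about as short
as the entropy permits.

We show that this construction can be dropped. Both directions follow from one
lifting lemma. Its proof applies the admissibility axiom once, to a wasteful
encoding whose length then cancels. One direction of the theorem lifts the
function, and the other lifts a pair of points. The argument takes about a page
and uses only the definitions.

Two examples correct the original statements. The additive error terms require
an additive form of admissibility, and some compact metric spaces have no
linearly admissible representation.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Motivation, Background, and Summary of Results}

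A machine sees a point of a continuum only through a stream of bits that names
it. What it can compute, and at what cost, depends on how these names are
assigned. The unit interval shows the range of possibilities \cite{Wei00}:
\begin{itemize}
\item With binary digits, even $x\mapsto 3x$ on $[0;1/3]$ has no continuous
translation of names.
\item With lists of dyadic approximations, every continuous function has one,
but precision $2^{-n}$ takes on the order of $n^2$ bits.
\item With signed binary digits, every continuous function has one, and
$\calO(n)$ bits suffice.
\end{itemize}
Kawamura, Lim, Selivanova, and Ziegler abstracted the virtues of the last
encoding into the notion of \emph{linear admissibility}. Their central result
about it is the Main Theorem of Type-2 Complexity Theory
\cite[Theorem~27]{KLSZ18}. This note gives a short proof of that theorem.

\subsection{Representations, Moduli, and Entropy}

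We use the customary vocabulary \cite{Wei00,Wei03,KLSZ18}, with
$\IN=\{0,1,\ldots\}$. All spaces are non-empty.

\begin{definition}\label{d:Basic}
\begin{enumerate}
\item[a)] Cantor space $\Cantor=\{0,1\}^{\IN}$ carries the metric
$2^{-\min\{i\,:\,p_i\neq q_i\}}$. Write $p\equiv_m q$ if $p$ and $q$ share
their first $m$ bits, that is, if their distance is at most $2^{-m}$.
\item[b)] A \emph{representation} of $X$ is a partial surjection
$\xi:\subseteq\Cantor\to X$, and $p$ is a \emph{name} of $\xi(p)$.
If $\upsilon$ represents $Y$, a $(\xi,\upsilon)$-\emph{realizer} of $f:X\to Y$
is a map $F:\dom(\xi)\to\dom(\upsilon)$ with $f\circ\xi=\upsilon\circ F$.
\item[c)] A \emph{modulus} (of continuity) of a map $f$ from $(X,d)$ to $(Y,e)$
is a non-decreasing $\mu:\IN\to\IN$ such that
\[ d(x,x')\leq2^{-\mu(n)} \quad\Longrightarrow\quad
   e\big(f(x),f(x')\big)\leq2^{-n} . \]
\item[d)] The \emph{entropy} $\eta(n)$ of a compact metric space is the least
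$k\in\IN$ for which at most $2^k$ closed balls of radius $2^{-n}$ cover it.
\end{enumerate}
\end{definition}
Note that if $\xi$ has modulus $\kappa$ and $f$ has modulus $\mu$, then
$f\circ\xi$ has modulus $\kappa\circ\mu$.

\subsection{Summary of Contribution}

Let $X$ and $Y$ be infinite compact metric spaces with entropies $\eta$ and
$\theta$ and with linearly admissible representations. In the notation of
Definition~\ref{d:Growth}, we prove the following.
\begin{enumerate}
\item[a)] A function $f:X\to Y$ with modulus $\mu$ has a realizer with modulus
in $\lin(\eta)\circ\mu\circ\lin(\loinv{\theta})$. A realizer with modulus $\nu$
gives $f$ a modulus in $\lin(\loinv{\eta})\circ\nu\circ\lin(\theta)$.
This is the Main Theorem (Theorem~\ref{t:Main}). The moduli are explicit, the
constants do not depend on $f$, and the entropies may grow at any rate.
\item[b)] The finer formulas of \cite[Theorem~27]{KLSZ18}, whose error terms
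are additive, hold when the admissibility axiom has additive error. That is the
form in which the original proof invokes the axiom. Under the axiom as it is
defined there, these formulas are false (Example~\ref{x:Factor}): they need the
constant factor that Theorem~\ref{t:Main} supplies.
\item[c)] The separate assertion that every compact metric space has a linearly
admissible representation \cite[Theorem~25]{KLSZ18} is false
(Example~\ref{x:None}). It holds under a growth condition on the entropy
(Proposition~\ref{p:Exist}).
\end{enumerate}
The proof of (a) uses neither these two examples nor the proposition.

\subsection{Previous and Related Work, Ideas and Methods}

The qualitative theorem is due to Kreitz and Weihrauch \cite{KW85}: between
admissibly represented second-countable T$_0$ spaces, the continuous functions
are those with a continuous realizer. The usual proof passes through a
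\emph{standard} representation, whose names list basic neighbourhoods
\cite[\S3.2]{Wei00}. Covering numbers were brought to bear on complexity over
metric spaces in \cite{Wei03,KSZ16}.

The proof in \cite{KLSZ18} follows this pattern in three stages.
\begin{itemize}
\item It establishes four properties of a representation by Cauchy sequences
from optimal nets (Theorem~24 there).
\item It shortens the names to a constant multiple of the entropy by skipping
precisions, which a combinatorial lemma selects (Theorem~25 and Lemma~26).
\item It proves the theorem for the shortened representations, and transfers it
to arbitrary ones by four reductions and a calculus of semi-inverses
(Lemma~10).
\end{itemize}
By Example~\ref{x:None}, the second stage cannot succeed for all spaces.

The closest later work is that of Lim and Ziegler \cite{LZ20}. They distinguish
linearly admissible from linearly \emph{standard} representations, and state
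part of their Main Theorem for the latter. They show that admissible implies
standard provided that the space has some linearly standard representation
\cite[Theorem~17]{LZ20}. They assert existence for a large class of spaces
rather than for all, so we claim no priority for the need to restrict the space,
nor for Proposition~\ref{p:Exist}. We keep to the definitions of \cite{KLSZ18}
and do not treat the extension to multifunctions in \cite{LZ20}.

Our simplification rests on two observations.
\begin{itemize}
\item The auxiliary representation need not be admissible or concise, because
its modulus cancels. We spend one bit on every ball of every cover. This
removes the second stage altogether, along with optimal nets and Cauchy
sequences.
\item The resulting lifting property belongs to the \emph{given}
representation, with constants independent of the map being lifted. Hence
nothing has to be transferred, and the converse direction is the case of a map
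defined on two points.
\end{itemize}
The other ingredients are known. Reducing an auxiliary representation to the
given one is the classical method. Enclosing the image of a cylinder in a ball
is the idea of \cite[Theorem~24\,ii]{KLSZ18}, and deducing the converse from
close names for close points is that of \cite[Theorem~24\,iii+iv]{KLSZ18}.
Lifting two points is a metric analogue of Schr\"oder's lifting of convergent
sequences \cite{Sch02}. The inequality in Observation~\ref{o:Entropy} is a case
of \cite[Lemma~3.1.13]{Ste}.

\subsection{Overview}

Section~\ref{s:Admissible} recalls linear admissibility, and
Section~\ref{s:Verbose} proves the lifting lemma. Section~\ref{s:Main} derives
the Main Theorem and then examines its limits. Section~\ref{s:Conclusion}
closes with two questions.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Intuition and Definition of Linear Admissibility}
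\label{s:Admissible}

Linear admissibility makes two demands. Names should be short. Moreover, the
part of a name that fixes $n$ bits of precision should be obtainable, from any
other encoding, by reading the part that fixes $\calO(n)$ bits of precision.
The second demand compares precisions. It is just as strong when the other
encoding is extremely long, and our proof exploits this.

\begin{definition}\label{d:Growth}
Let $g,h:\IN\to\IN$ be non-decreasing.
\begin{enumerate}
\item[a)] For unbounded $h$, put $\loinv{h}(m):=\min\{n:h(n)\geq m\}$.
This function is non-decreasing, with $h\big(\loinv{h}(m)\big)\geq m$ and
$\loinv{h}\big(h(n)\big)\leq n$.
\item[b)] Write $g\in\lin(h)$ if some constant $C$ satisfies
$g(n)\leq C\cdot h(Cn+C)+C$ for all $n$.
\end{enumerate}
\end{definition}

\begin{definition}\label{d:Admissible}
Let $X$ be a compact metric space with entropy $\eta$. A representation $\xi$
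of $X$ with modulus $\kappa$ is \emph{linearly admissible} if the following
hold.
\begin{enumerate}
\item[i)] Some constant $C$ satisfies $\kappa(n)\leq C\cdot\eta(n+C)+C$ for
all $n$.
\item[ii)] For every representation $\zeta$ of $X$ with modulus $\nu$, there
are a map $H:\dom(\zeta)\to\dom(\xi)$ with $\zeta=\xi\circ H$, a modulus $\rho$
of $H$, and integers $s\geq1$, $c\geq0$ such that
\[ \rho\big(\kappa(n)\big)\;\leq\;\nu(sn+c) \qquad\text{for all } n . \]
\end{enumerate}
We call $\xi$ \emph{additively admissible} if, moreover, one can always take
$s=1$.
\end{definition}
Conditions (i) and (ii) are \cite[Definition~11d]{KLSZ18}. As in Remark~7 and
Definition~37b of that paper, $\kappa$ denotes a modulus for which both hold.
This loses nothing: if each holds for some modulus of $\xi$, then both hold for
the pointwise least one. Note that (ii) concerns only \emph{surjective}
$\zeta$, and that its constants may depend on $\zeta$.

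Apart from (i), we need just one fact about entropy.

\begin{observation}\label{o:Entropy}
If a compact metric space $X$ with entropy $\eta$ has a representation with
modulus $\kappa$, then $\eta\leq\kappa$. If $X$ is infinite, then both are
unbounded and $\loinv{\kappa}\leq\loinv{\eta}$.
\end{observation}

\begin{proof}
Group the names by their first $\kappa(n)$ bits. The images of these at most
$2^{\kappa(n)}$ groups cover $X$, and each lies in the closed ball of radius
$2^{-n}$ around any of its points. If $X$ is infinite, choose $N$ distinct
points. For large $n$ no ball of radius $2^{-n}$ contains two of them, so
$2^{\eta(n)}\geq N$. The last claim follows from $\eta\leq\kappa$.
\qed\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Verbose Representations and Lifting}
\label{s:Verbose}

Condition (ii) extends automatically to non-surjective maps, with one pair of
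constants for all of them.

\begin{lemma}[Lifting]\label{l:Lift}
Let $\xi$ be a representation of the compact metric space $(X,d)$ that
satisfies Definition~\ref{d:Admissible}\,ii) with modulus $\kappa$. There are
integers $s\geq1$, $c\geq0$ with the following property. For every partial map
$\zeta:\subseteq\Cantor\to X$ with modulus $\nu$, there is a map
$F:\dom(\zeta)\to\dom(\xi)$ with $\zeta=\xi\circ F$ and
\begin{equation}\label{e:Lift}
p\equiv_{\nu(sn+c)}q \quad\Longrightarrow\quad F(p)\equiv_{\kappa(n)}F(q)
\end{equation}
for all $p,q\in\dom(\zeta)$ and $n\in\IN$. If $\xi$ is additively admissible,
one can take $s=1$.
\end{lemma}

\begin{proof}
For each $n$, cover $X$ by finitely many closed balls of radius $2^{-n-2}$ and
double their radii. Call the results the balls of \emph{level} $n$. They have
diameter at most $2^{-n}$, and every non-empty set of diameter at most
$2^{-n-2}$ lies in one of them. List the balls level by level as
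$B_0,B_1,\ldots$, and let $\ell(n)$ count the entries of level at most $n$.

Say that $b\in\Cantor$ \emph{marks} $B_i$ if $b_i=1$. Put $\delta(b):=x$ if $b$
marks at least one ball on each level and all marked balls contain $x$.
If $b\equiv_{\ell(n)}b'$ name $x$ and $x'$ in this way, then $x$ and $x'$ share
a ball of level $n$, so $d(x,x')\leq2^{-n}$. Hence $\delta$ is well defined
(take $b=b'$) and has modulus $\ell$. It is surjective, since one may mark all
balls that contain a given point. Condition (ii), applied to $\delta$, yields
$H$, $s$, and $c_0$ with $\delta=\xi\circ H$ and
\begin{equation}\label{e:H}
b\equiv_{\ell(sn+c_0)}b' \quad\Longrightarrow\quad
H(b)\equiv_{\kappa(n)}H(b') .
\end{equation}

Now let $\zeta$ have modulus $\nu$. For $p\in\dom(\zeta)$, the set
\begin{equation}\label{e:Z}
Z_n(p)\;:=\;\big\{\zeta(q)\;:\;q\in\dom(\zeta),\ q\equiv_{\nu(n+2)}p\big\}
\end{equation}
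contains $\zeta(p)$ and has diameter at most $2^{-n-2}$. Let $G(p)$ mark, on
each level $n$, exactly the balls that contain $Z_n(p)$. There is at least one,
so $\delta\big(G(p)\big)=\zeta(p)$. If $p\equiv_{\nu(m+2)}q$, then
$Z_n(p)=Z_n(q)$ for all $n\leq m$. Therefore
\begin{equation}\label{e:G}
p\equiv_{\nu(m+2)}q \quad\Longrightarrow\quad G(p)\equiv_{\ell(m)}G(q) .
\end{equation}
Chain (\ref{e:G}), for $m=sn+c_0$, with (\ref{e:H}). This gives (\ref{e:Lift})
for $F:=H\circ G$ and $c:=c_0+2$.
\qed\end{proof}
The modulus $\ell$ is at least exponential in the entropy. This does no harm,
since it occurs only as the middle term of the chain.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Quantitative Main Theorem and Its Limits}
\label{s:Main}

As in \cite[\S1.2]{KLSZ18}, the spaces are taken to be infinite. This serves
only to make the semi-inverses exist.

\begin{theorem}[Main Theorem]\label{t:Main}
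Let $(X,d)$ and $(Y,e)$ be infinite compact metric spaces with entropies $\eta$
and $\theta$. Let $\xi$ and $\upsilon$ be linearly admissible representations
of them, with moduli $\kappa$ and $\lambda$. There are integers $s\geq1$,
$c\geq0$ such that the following hold for every $f:X\to Y$.
\begin{enumerate}
\item[a)] If $f$ has modulus $\mu$, then some $(\xi,\upsilon)$-realizer of $f$
has modulus
\[ \nu\;=\;\kappa\circ\mu\circ\big(s\cdot\loinv{\lambda}+c\big)
   \;\in\;\lin(\eta)\circ\mu\circ\lin\big(\loinv{\theta}\big) . \]
\item[b)] If some $(\xi,\upsilon)$-realizer of $f$ has modulus $\nu$, then $f$
has modulus
\[ \mu\;=\;\big(s\cdot\loinv{\kappa}+c\big)\circ\nu\circ\lambda
   \;\in\;\lin\big(\loinv{\eta}\big)\circ\nu\circ\lin(\theta) . \]
\end{enumerate}
If $\xi$ and $\upsilon$ are additively admissible, one can take $s=1$.
\end{theorem}

\begin{proof}
Increasing $s$ or $c$ preserves (\ref{e:Lift}), so choose constants for which
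Lemma~\ref{l:Lift} holds for both $\xi$ and $\upsilon$. In the additive case
choose $s=1$. Both memberships are then immediate: condition (i) gives
$\kappa\in\lin(\eta)$ and $\lambda\in\lin(\theta)$, and
Observation~\ref{o:Entropy} gives $\loinv{\kappa}\leq\loinv{\eta}$ and
$\loinv{\lambda}\leq\loinv{\theta}$.
\begin{enumerate}
\item[a)] The map $f\circ\xi$ has modulus $\kappa\circ\mu$. Lifting it through
$\upsilon$ gives a realizer $F$ with
\[ p\equiv_{\kappa(\mu(sn+c))}q \quad\Longrightarrow\quad
   F(p)\equiv_{\lambda(n)}F(q) . \]
For $n=\loinv{\lambda}(m)$, the premise is $p\equiv_{\nu(m)}q$ and the
conclusion implies $F(p)\equiv_mF(q)$.

\item[b)] Let $F$ be the realizer. Fix $n$ and put
$k:=\loinv{\kappa}\big(\nu(\lambda(n))\big)$, so that $\mu(n)=sk+c$.
Suppose $d(x,x')\leq2^{-(sk+c)}$. The two-point map
\[ 000\cdots\;\mapsto\;x, \qquad 111\cdots\;\mapsto\;x' \]
has a modulus that equals $0$ at arguments up to $sk+c$ and $1$ beyond.
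Lift it through $\xi$. Any two sequences share their first $0$ bits, so
(\ref{e:Lift}) yields names $p$ of $x$ and $p'$ of $x'$ with
$p\equiv_{\kappa(k)}p'$. Since $\kappa(k)\geq\nu(\lambda(n))$, we get
$F(p)\equiv_{\lambda(n)}F(p')$, and hence
$e\big(f(x),f(x')\big)\leq2^{-n}$.
\qed
\end{enumerate}
\end{proof}

\begin{myremark}\label{r:Compare}
\begin{enumerate}
\item[a)] Passing from $f$ to a realizer and back turns $\mu$ into a modulus
bounded by $n\mapsto s\cdot\mu(sn+c)+c$, whatever the entropies are.
\item[b)] The explicit moduli printed in {\rm\cite[Theorem~27]{KLSZ18}} are
\begin{equation}\label{e:Printed}
\kappa\circ(1+\mu)\circ\big(\loinv{\lambda}+\calO(1)\big)
\quad\text{and}\quad
\loinv{\kappa}\circ\nu\circ\lambda\circ(1+\id)+\calO(1) .
\end{equation}
The proof given there uses condition (ii) with $s=1$. In that case
Theorem~\ref{t:Main} yields both formulas, even without the two shifts by $1$.
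\end{enumerate}
\end{myremark}

The proof of the Main Theorem is complete. The rest of this section justifies
our two departures from the statements of \cite{KLSZ18}. First, the factor $s$
cannot be omitted in general, even for least moduli.

\begin{myexample}\label{x:Factor}
Define an injection $E:\Cantor\to\Cantor$ by $E(x):=x$ if $x_0=0$, and
$E(x):=x_0x_0x_1x_1x_2x_2\cdots$ if $x_0=1$. Both $\id$ and $E^{-1}$ are
linearly admissible representations of $\Cantor$. Each formula in
(\ref{e:Printed}) fails for a suitable choice of $\xi,\upsilon$ among these
two, taken with their least moduli.
\end{myexample}

Second, the existence of linearly admissible representations is a real
hypothesis on the space.

\begin{myexample}\label{x:None}
The compact set $X=\{0\}\cup\big\{2^{-2^i}:i\in\IN\big\}$, with the metric of
the real line, has no linearly admissible representation.
\end{myexample}

Skipping precisions, as proposed in \cite[\S3.1]{KLSZ18}, makes names short.
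But a block may then describe a point far more precisely than condition (ii)
can afford. A growth condition prevents this, and the familiar device of
rounding up to powers of two decides which precisions to keep.

\begin{proposition}\label{p:Exist}
Let $X$ be an infinite compact metric space whose entropy satisfies
$2\eta(n)\leq\eta(Dn+D)$ for some integer $D\geq1$ and all $n$. Then $X$ has a
linearly admissible representation with modulus
$\kappa(n)\leq4\eta(n+2)+1$.
\end{proposition}
This covers every entropy of order $\Theta(n^a)$ with $a>0$, and every entropy
of order $2^{\Theta(n)}$.

\subsection{Proofs}

\begin{proof}[Example~\ref{x:Factor}]
Cantor space has entropy $\id$. The map $E$ has modulus $\id$. The least
modulus of $E^{-1}$ is $\tau(n)=\max\{2n-1,0\}$, because on the doubled half
the bit $x_{n-1}$ first appears at index $2n-2$. So both representations
satisfy (i). Given $\zeta$ with modulus $\nu$, take $H=\zeta$ for $\id$ and
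$H=E\circ\zeta$ for $E^{-1}$. Both have modulus $\nu$, so (ii) holds with
$s=1$ and $s=2$, respectively.

Every modulus of $E$ is at least $m$ at each argument $m\geq2$, since $E$ fixes
all sequences that start with $0$. On the other hand,
$\loinv{\tau}(m)\leq m/2+1$.

For $\xi=\id$, $\upsilon=E^{-1}$, and $f=\id$, the only realizer is $E$.
The first formula in (\ref{e:Printed}) would give it a modulus bounded by
$m/2+\calO(1)$. For $\xi=E^{-1}$, $\upsilon=\id$, and $f=E$, the inclusion of
$\dom(\xi)$ in $\Cantor$ is a realizer with modulus $\id$. The second formula
would again give $E$ a modulus bounded by $m/2+\calO(1)$.
\qed\end{proof}

\begin{proof}[Example~\ref{x:None}]
For $n\geq1$, the closed ball of radius $2^{-n}$ around $0$ misses only
$\lceil\log_2n\rceil$ points. Hence $\eta(n)=\calO(\log\log n)$.
Suppose that $\xi$ is linearly admissible with modulus $\kappa$.

Let $p:=000\cdots$, and let $p^{(i)}$ consist of $2^i$ zeros followed by ones.
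The representation $p\mapsto0$, $p^{(i)}\mapsto2^{-2^i}$ has modulus $\id$.
Condition (ii) provides $H$, $\rho$, and an integer $t:=s+c\geq1$ with
$\rho(\kappa(n))\leq tn$ for all $n\geq1$.

Given $n\geq1$, choose $i$ with $tn\leq2^i<2tn$. Then $H(p)$ and $H(p^{(i)})$
share their first $\kappa(n)$ bits. They name points at distance greater than
$2^{-2tn}$, so they do not share their first $\kappa(2tn)$ bits. Thus
$\kappa(2tn)>\kappa(n)$, and by induction $\kappa\big((2t)^j\big)\geq j$.
But (i) gives $\kappa\big((2t)^j\big)=\calO(\log j)$, a contradiction.
\qed\end{proof}

\begin{proof}[Proposition~\ref{p:Exist}]
Let $w(n)$ be the least of $1,2,4,\ldots$ that is at least $\eta(n+2)$.
The function $w$ is non-decreasing and unbounded. Let $n^+\geq n$ be the
largest index with $w(n^+)=w(n)$, and put $S:=\{n^+:n\in\IN\}$.

For $m\in S$, choose the balls of level $m$ as in the proof of
Lemma~\ref{l:Lift}, at most $2^{w(m)}$ in number, and label them by distinct
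words of length $w(m)$. A $\xi$-name of $x$ is a concatenation, over $m\in S$
in increasing order, of one label of a ball of level $m$ that contains $x$.
As with $\delta$, this defines a representation, and it has the unbounded
modulus
\[ \kappa(n)\;:=\;\sum_{m\in S,\ m\leq n^+}w(m)
   \;\leq\;2w(n)-1\;\leq\;4\eta(n+2)+1 . \]
The first inequality holds because the summands are distinct powers of two.
This proves (i).

Whenever $w(n)>1$, we have
\[ \eta(n^++2)\;\leq\;w(n)\;<\;2\eta(n+2)\;\leq\;\eta(Dn+3D) , \]
and so $n^++2<Dn+3D$. Only finitely many $n$ have $w(n)=1$. Hence some $c$
satisfies $n^++2\leq Dn+c$ for all $n$.

Given $\zeta$ with modulus $\nu$, let the block of $H(p)$ for $m\in S$ be the
label of the first ball of level $m$ that contains the set $Z_m(p)$ from
(\ref{e:Z}). Then $\zeta=\xi\circ H$, and $p\equiv_{\nu(Dn+c)}q$ implies
$H(p)\equiv_{\kappa(n)}H(q)$. So $H$ has modulus
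$\rho=\nu\circ(D\cdot\loinv{\kappa}+c)$, which satisfies
$\rho(\kappa(n))\leq\nu(Dn+c)$. This proves (ii).
\qed\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusion and Perspective}
\label{s:Conclusion}

The two admissibility conditions play separate roles. Condition (ii), tested on
a single representation, already gives the explicit correspondence between
moduli of functions and of realizers. Condition (i) only restates that
correspondence in terms of entropy. Constructing short names is a different
problem, on which the Main Theorem does not depend.

The proof uses nothing about $n\mapsto sn+c$ except that it is non-decreasing.
If (ii) allows a polynomial in its place, the explicit moduli of
Theorem~\ref{t:Main} therefore hold with a polynomial in its place as well.
We leave the following unanswered.

\begin{myquestion}
\begin{enumerate}
\item[a)] Is there a geometric description of the compact metric spaces that
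have a representation satisfying Definition~\ref{d:Admissible}\,i) and ii)?
\item[b)] Which of them have an additively admissible one?
\end{enumerate}
\end{myquestion}

\end{document}
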